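\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ba}{\mathbf{a}}

\title{Multiple zeta-star values and random cuts of an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Yamamoto's integral expression for finite multiple harmonic sums
without evaluating any integral: its two sides are the probability of
the same event. The duality of these sums then becomes the
inclusion-exclusion principle. The same argument also gives identities
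of Kawashima-Tanaka and of Zlobin, and the star version of the
Maesaka-Seki-Watanabe formula.
\end{abstract}

\maketitle

\section{Finite multiple harmonic sums as probabilities}
Let $\bk=(k_1,\ldots,k_n)$ be an index, that is, a non-empty sequence of
positive integers, and let $k=k_1+\cdots+k_n$ be its weight.
Our subject is the sum
\[s_\bk(N)=\sum_{N=m_1\geq\cdots\geq m_n\geq 1}
\frac{1}{m_1^{k_1}\cdots m_n^{k_n}}\qquad(N\geq 1). \]
For $k_1\geq 2$, it is the $N$-th term of the series
$\zeta^\star(\bk)=\sum_{N\geq 1}s_\bk(N)$
which defines the multiple zeta-star value.

Consider the set of partial sums
\[B(\bk)=\{k_1,\ k_1+k_2,\ \ldots,\ k_1+\cdots+k_n\}. \]
The transpose $\bk^*$ is the index of weight $k$ such that each of
$1,\ldots,k-1$ lies in exactly one of $B(\bk)$ and $B(\bk^*)$.
Hoffman and Kawashima found the following duality.

\begin{thm}[\cite{H,K}]\label{thm:duality}
Every index $\bk$ and every integer $N\geq 1$ satisfy
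\begin{equation}\label{eq:duality}
s_{\bk^*}(N)=\sum_{i=0}^{N-1}(-1)^i\binom{N-1}{i}s_\bk(i+1).
\end{equation}
\end{thm}

Yamamoto explained this identity by writing $s_\bk(N)$ as an integral.
Put $\omega_0(t)=\frac{dt}{t}$ and $\omega_1(t)=\frac{dt}{1-t}$.
We define a region $\Delta(\bk)\subset(0,1)^k$ and numbers
$\delta(2),\ldots,\delta(k)$ by requiring, for $1\leq j<k$,
\begin{equation}\label{eq:Delta}
\begin{cases}
t_j<t_{j+1}\ \text{ and }\ \delta(j+1)=0 & \text{if } j\notin B(\bk),\\
t_j>t_{j+1}\ \text{ and }\ \delta(j+1)=1 & \text{if } j\in B(\bk).
\end{cases}
\end{equation}
We also put $\delta(1)=1$. Our aim is a simpler proof of his theorem:

\begin{thm}[{\cite[Theorem 1.2]{Y}}]\label{thm:finite}
Every index $\bk$ and every integer $N\geq 1$ satisfy
\begin{equation}\label{eq:finite}
s_\bk(N)=\int_{\Delta(\bk)}t_1^{N-1}dt_1\,
\omega_{\delta(2)}(t_2)\cdots\omega_{\delta(k)}(t_k).
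\end{equation}
\end{thm}

\begin{proof}
Take $u_1,\ldots,u_k$ independent and uniform in $(0,1)$.
Put $c_0=1$ and cut the unit interval at $c_j=u_jc_{j-1}$
for $j=1,\ldots,k$.
Paint the piece $(c_j,c_{j-1})$ black if $j\in B(\bk)$,
and leave everything else white.
Now drop $N-1$ uniform points on $(0,1)$, independently of each other
and of the cuts. We show that each side of \eqref{eq:finite} is
the probability that \emph{all the points land on black}.

\emph{The sum.}
Let $l_j-1$ be the number of points in $(0,c_{j-1})$.
Given the first $j-1$ cuts and the points outside $(0,c_{j-1})$,
which determine $l_1,\ldots,l_j$, the other $l_j-1$ points and the cut $c_j$
are independent and uniform in $(0,c_{j-1})$.
By symmetry, the rank of $c_j$ among these $l_j$ numbers is uniform
in $\{1,\ldots,l_j\}$. This rank is $l_{j+1}$.
Hence each sequence $N=l_1\geq\cdots\geq l_{k+1}\geq 1$ has probability
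$1/(l_1\cdots l_k)$. The white pieces are all empty exactly when
\[(l_1,\ldots,l_{k+1})=(\underbrace{m_1,\ldots,m_1}_{k_1},\ldots,
\underbrace{m_n,\ldots,m_n}_{k_n},1)\]
for some $N=m_1\geq\cdots\geq m_n\geq 1$.
So the probability is $s_\bk(N)$.

\emph{The integral.}
Let $t_j$ be the proportion of $(0,c_{j-1})$ which is black;
it depends only on $u_j,\ldots,u_k$.
Removing a piece of one color does not change the length of the other color.
Thus, for $j<k$,
\[t_j=u_jt_{j+1}\ \text{ if } j\notin B(\bk),\qquad
1-t_j=u_j(1-t_{j+1})\ \text{ if } j\in B(\bk). \]
Given $t_{j+1},\ldots,t_k$, the variable $t_j$ is therefore uniform
in $(0,t_{j+1})$ or in $(t_{j+1},1)$ respectively,
with density $1/t_{j+1}$ or $1/(1-t_{j+1})$.
As $t_k=1-u_k$ is uniform in $(0,1)$, the joint law of $(t_1,\ldots,t_k)$ is
$dt_1\,\omega_{\delta(2)}(t_2)\cdots\omega_{\delta(k)}(t_k)$ on $\Delta(\bk)$.
Given the cuts, all the points land on black with probability $t_1^{N-1}$.
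So the probability is the integral in \eqref{eq:finite}.
\end{proof}

\begin{rem}
The proof in \cite{Y}, written out there for $\bk=(2,1,2)$,
integrates $t_1,\ldots,t_k$ in turn; see also \cite[Theorem 4.1]{KY}.
For a general index, one carries a growing nested sum through $k$ integrations.
These are of four kinds, according to the form $\omega_{\delta(j)}$ and
the direction of the next inequality, and each $\omega_1$ requires
a geometric expansion. The related integrals in \cite[\S2]{L} are
evaluated by a similar induction, and the discrete version in \cite{Y2}
rests on connected sums.
The proof above replaces all this computation by the symmetry of
independent uniform points. It treats every index at once, and it needs
no formula for a partially evaluated integral.
\end{rem}

\begin{rem}
The probabilistic ingredients are classical.
The rank argument is the billiard argument going back to Bayes \cite{B}.
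The cuts form the uniform stick-breaking scheme, and dropping points on the
pieces is the Bernoulli sieve \cite{G}, for which the law of $(l_j)$
is well known. Duchamps, Pitman and Tang \cite{DPT} used this model
to give probabilistic interpretations of some multiple zeta values.
The passage from $t_{j+1}$ to $t_j$ is a step of a Markov chain
considered by Diaconis and Freedman \cite{DF}, with the direction
prescribed rather than random.
What we have not found elsewhere is the coloring by an index, under which
Yamamoto's measure is the law of the black proportions,
and the resulting proof of \eqref{eq:finite}.
\end{rem}

To obtain Theorem \ref{thm:duality}, we exchange the colors.
The white part for $\bk$ is the black part for $\bk^*$, except that it contains
$(0,c_k)$ in place of $(c_k,c_{k-1})$.
Replacing $u_k$ by $1-u_k$ exchanges the lengths of these two pieces.
Hence $s_{\bk^*}(N)$ is the probability that, in the coloring for $\bk$,
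\emph{none} of the $N-1$ points lands on black.
Any $i$ specified points all land on black with probability $s_\bk(i+1)$,
so \eqref{eq:duality} is the inclusion-exclusion formula.

Summing \eqref{eq:finite} over $N$, by monotone convergence,
we recover the formula for zeta-star values.

\begin{crl}[{\cite[Corollary 1.3]{Y}}]\label{cor:MZSV}
If $k_1\geq 2$, then
\begin{equation}\label{eq:MZSV}
\zeta^\star(\bk)=\E\biggl[\frac{1}{1-t_1}\biggr]
=\int_{\Delta(\bk)}\omega_{\delta(1)}(t_1)\cdots\omega_{\delta(k)}(t_k),
\end{equation}
where $\E$ denotes the expectation.
\end{crl}

In other words, if we drop points one at a time and stop as soon as one
lands on white, then $\zeta^\star(\bk)$ is the expected number of points dropped.

\begin{exa}
Let $\bk=(2,1,2)$, so that $B(\bk)=\{2,3,5\}$:
\begin{center}
\setlength{\unitlength}{1mm}
\begin{picture}(100,13)(0,-8)
\put(0,0){\line(1,0){100}}
\put(10,-0.7){\rule{12mm}{1.4mm}}
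\put(38,-0.7){\rule{40mm}{1.4mm}}
\put(0,-2){\line(0,1){4}}\put(0,-5){\makebox(0,0){$0$}}
\put(10,-2){\line(0,1){4}}\put(10,-5){\makebox(0,0){$c_5$}}
\put(22,-2){\line(0,1){4}}\put(22,-5){\makebox(0,0){$c_4$}}
\put(38,-2){\line(0,1){4}}\put(38,-5){\makebox(0,0){$c_3$}}
\put(55,-2){\line(0,1){4}}\put(55,-5){\makebox(0,0){$c_2$}}
\put(78,-2){\line(0,1){4}}\put(78,-5){\makebox(0,0){$c_1$}}
\put(100,-2){\line(0,1){4}}\put(100,-5){\makebox(0,0){$1$}}
\end{picture}
\end{center}
As the pieces are removed from the right, the black proportion
rises, falls, falls and rises. This is the region $t_1<t_2>t_3>t_4<t_5$.
The term $1/(N^2m_2m_3^2)$ of $s_\bk(N)$ is the probability that
the three black pieces, from right to left, receive
$N-m_2$, $m_2-m_3$ and $m_3-1$ points.
For $N=2$, the theorem says that
$s_\bk(2)=\frac14\bigl(1+\frac12+\frac18\bigr)$ is the expected black length
$2^{-2}+2^{-3}+2^{-5}$.
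\end{exa}

\section{Multiple sums associated with labeled pieces}
The proof of Theorem \ref{thm:finite} is complete, and the rest of the paper
records some by-products. First we replace the two colors by arbitrary labels.
We keep the cuts $c_j$ and put $c_{k+1}=0$.

\begin{dfn}
For $\ba=(a_1,\ldots,a_{k+1})\in\C^{k+1}$, we call $a_j$ the \emph{label}
of the piece $(c_j,c_{j-1})$. The \emph{mean label} and
the \emph{associated sum} are
\begin{align*}
T_\ba&=\sum_{j=1}^{k+1}a_j(c_{j-1}-c_j),\\
S_\ba(N)&=\sum_{N=l_1\geq\cdots\geq l_{k+1}\geq 1}
\frac{a_1^{l_1-l_2}\cdots a_k^{l_k-l_{k+1}}a_{k+1}^{l_{k+1}-1}}
{l_1\cdots l_k},
\end{align*}
where $0^0=1$. We write $1-\ba$ for $(1-a_1,\ldots,1-a_{k+1})$.
\end{dfn}

The labels $1$ for black and $0$ for white give $T_\ba=t_1$ and $S_\ba=s_\bk$.

\begin{prp}
For $\ba\in\C^{k+1}$ and $N\geq 1$, we have
$S_\ba(N)=\E[T_\ba^{N-1}]$ and
\begin{equation}\label{eq:KT}
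S_{1-\ba}(N)=\sum_{i=0}^{N-1}(-1)^i\binom{N-1}{i}S_\ba(i+1).
\end{equation}
\end{prp}
\begin{proof}
Give each of the $N-1$ points the label of its piece, and take the expectation
of the product of these labels. Conditioning on $(l_j)$ gives $S_\ba(N)$,
and conditioning on the cuts gives $\E[T_\ba^{N-1}]$.
Then \eqref{eq:KT} follows from $T_{1-\ba}=1-T_\ba$ and the binomial theorem.
\end{proof}

\begin{rem}
The extension \eqref{eq:KT} of Theorem \ref{thm:duality} is due to
Kawashima and Tanaka \cite{KT}.
\end{rem}

\section{Other examples}
Two more known formulas can be read off from the variables $t_1,\ldots,t_k$.

\subsection{Zlobin's integrals}
Assume $k_1\geq 2$, and divide $B(\bk)$ into maximal runs
of consecutive integers, in increasing order:
\[B(\bk)=\{i_1+1,\ldots,i_2\}\cup\cdots\cup\{i_{2q-1}+1,\ldots,i_{2q}\}. \]
The black length is $t_1=c_{i_1}-c_{i_2}+\cdots+c_{i_{2q-1}}-c_{i_{2q}}$.
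Hence the first equality of \eqref{eq:MZSV} reads
\[\zeta^\star(\bk)=\int_{(0,1)^k}\frac{du_1\cdots du_k}
{1+\sum_{h=1}^{2q}(-1)^hu_1u_2\cdots u_{i_h}}. \]
This is \cite[Theorem 1.1 (ii)]{L}, where it is attributed to Zlobin.
Its connection with Yamamoto's result was already noticed by Li \cite[\S5]{L}.

\subsection{The star version of the Maesaka-Seki-Watanabe formula}
Fix an integer $M\geq 1$, and put $w_0(\nu)=1/\nu$ and $w_1(\nu)=1/(M+1-\nu)$.
Let $\Delta_M(\bk)$ be the set of $(\nu_1,\ldots,\nu_k)\in\{1,\ldots,M\}^k$
satisfying the inequalities of \eqref{eq:Delta} with equality allowed.
Following Maesaka, Seki and Watanabe \cite{MSW},
Yamamoto \cite[Theorem 2.1]{Y2} proved the discrete analogue
\begin{equation}\label{eq:MSW}
\sum_{N=1}^Ms_\bk(N)
=\sum_{\Delta_M(\bk)}w_{\delta(1)}(\nu_1)\cdots w_{\delta(k)}(\nu_k)
\end{equation}
of \eqref{eq:MZSV}. We obtain it by replacing each $t_j$ by a rank.

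Take $M-1$ independent uniform points in $(0,1)$, independent of the cuts,
and let $r_j-1$ be the number of them which are smaller than $t_j$.
By symmetry, $r_k$ is uniform in $\{1,\ldots,M\}$.
For $j<k$, condition on $t_{j+1}$ and on which points are smaller than it.
If $j\notin B(\bk)$, these points and $t_j$ are independent and uniform
in $(0,t_{j+1})$, so $r_j$ is uniform in $\{1,\ldots,r_{j+1}\}$.
If $j\in B(\bk)$, the other points and $t_j$ are independent and uniform
in $(t_{j+1},1)$, so $r_j$ is uniform in $\{r_{j+1},\ldots,M\}$.
In both cases, given $r_{j+1}$, each possible value of $r_j$ has probability
$w_{\delta(j+1)}(r_{j+1})$.
Using the law of total probability for $j=1,\ldots,k-1$, we see that
the right-hand side of \eqref{eq:MSW} equals $\E[Mw_1(r_1)]$.

Given $t_1$, the number $M-r_1$ of points larger than $t_1$ is binomially
distributed. So the conditional expectation of $Mw_1(r_1)$ is
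\[\sum_{i=0}^{M-1}\frac{M}{i+1}\binom{M-1}{i}(1-t_1)^it_1^{M-1-i}
=\frac{1-t_1^M}{1-t_1}=\sum_{N=1}^Mt_1^{N-1}, \]
where we used $\frac{M}{i+1}\binom{M-1}{i}=\binom{M}{i+1}$.
Since $\E[t_1^{N-1}]=s_\bk(N)$, this proves \eqref{eq:MSW}.

\begin{rem}
Our method depends on a special feature of \eqref{eq:Delta}:
the denominator attached to $t_{j+1}$ is the length of the interval
to which it confines $t_j$. The integrals associated in \cite[\S2]{Y} with
general 2-labeled posets need not have this feature,
and we make no claim about them.
\end{rem}

\begin{thebibliography}{MSW}
\bibitem[B]{B}
T.~Bayes, An essay towards solving a problem in the doctrine of chances,
\textit{Philos.\ Trans.\ Roy.\ Soc.\ London} \textbf{53} (1763), 370--418.

\bibitem[DF]{DF}
P.~Diaconis and D.~Freedman, Iterated random functions,
\textit{SIAM Rev.} \textbf{41} (1999), 45--76.

\bibitem[DPT]{DPT}
J.-J.~Duchamps, J.~Pitman and W.~Tang,
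Renewal sequences and record chains related to multiple zeta sums,
\textit{Trans.\ Amer.\ Math.\ Soc.} \textbf{371} (2019), 5731--5755.

\bibitem[G]{G}
A.~V.~Gnedin, The Bernoulli sieve,
\textit{Bernoulli} \textbf{10} (2004), 79--96.

\bibitem[H]{H}
M.~E.~Hoffman, Quasi-symmetric functions and mod $p$ multiple harmonic sums,
\textit{Kyushu J.\ Math.} \textbf{69} (2015), 345--366.

\bibitem[KY]{KY}
M.~Kaneko and S.~Yamamoto,
A new integral-series identity of multiple zeta values and regularizations,
\textit{Selecta Math.\ (N.S.)} \textbf{24} (2018), 2499--2521.

\bibitem[K]{K}
G.~Kawashima, A class of relations among multiple zeta values,
\textit{J.\ Number Theory} \textbf{129} (2009), 755--788.

\bibitem[KT]{KT}
G.~Kawashima and T.~Tanaka,
Newton series and extended derivation relations for multiple $L$-values,
arXiv:0801.3062.

\bibitem[L]{L}
J.~Li, The topology of the set of multiple zeta-star values,
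arXiv:2309.07569.

\bibitem[MSW]{MSW}
T.~Maesaka, S.~Seki and T.~Watanabe,
Deriving two dualities simultaneously from a family of identities
for multiple harmonic sums, arXiv:2402.05730.

\bibitem[Y1]{Y}
S.~Yamamoto, Multiple zeta-star values and multiple integrals,
\textit{RIMS K\^oky\^uroku Bessatsu} \textbf{B68} (2017), 3--14;
arXiv:1405.6499.

\bibitem[Y2]{Y2}
S.~Yamamoto, Some remarks on Maesaka-Seki-Watanabe's formula
for the multiple harmonic sums, arXiv:2403.03498.
\end{thebibliography}

\end{document}
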